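\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{{\it Proof.} -- }
\newcommand{\epf}{$\quad\Box$\medskip}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title{Scattering at one energy and the decay of magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(\lambda)$ be the scattering matrix of a magnetic field $B(x)$, $x\in\R^3$, at one energy $\lambda>0$. We show that the kernel of $S(\lambda)-I$ is real analytic near the forward direction if and only if $B$ decays exponentially. The field is only supposed to be a short-range symbol, or to have bounded derivatives and to decay like a fixed power of $|x|$. In particular, it may be an arbitrary Schwartz field. It follows that no such field $B\neq0$ is transparent at any energy, and that an exponentially decaying field is determined by $S(\lambda)$ among all such fields. This is in contrast with the Born approximation and with the known examples of transparent electric potentials. The proof rests on a positivity property of the second Born term.
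\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
The Aharonov-Bohm effect \cite{AB} shows that a magnetic field may have a non-trivial scattering matrix (SM) even when the particles never enter it. One can ask the opposite question. Can a non-zero field, which the particles do cross, remain unnoticed by all beams of a given energy $\lambda>0$? Such a field would be called transparent. More generally, what does the SM at one energy know about the distant part of the field?

The Born approximation suggests that it knows little. To first order the scattering amplitude depends only on the Fourier transform $\hat B(\xi)$ in the ball $|\xi|\le2\lambda^{1/2}$, and for many Schwartz fields $\hat B$ vanishes there. For electric potentials this warning is justified. Newton and Sabatier found transparent potentials in $\R^3$ decaying like $|x|^{-3/2}$ (see \cite{CS}), and Grinevich and Novikov \cite{GN} found transparent Schwartz potentials in $\R^2$.

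\medskip

{\bf 1.2.}
Yafaev \cite{Y} associated a SM with every short-range field in $\R^3$. He showed that, for a field with symbol type estimates, its kernel is singular only on the diagonal, and that the singularity weakens when the decay of the field improves. Conversely, Joshi and S\'a Barreto \cite{JS} and Weder and Yafaev \cite{WY} recovered the homogeneous terms of a field at infinity from this singularity. These results say nothing about a Schwartz tail.

The known uniqueness theorems at fixed energy therefore impose strong conditions on {\it both} fields which are compared. Eskin and Ralston \cite{ER} and P\"aiv\"arinta, Salo and Uhlmann \cite{PSU} assume that both decay exponentially; see \cite{N,UV} for electric potentials. Weder \cite{W} assumes that they coincide near infinity, or that both are convergent sums of homogeneous terms there. To our knowledge it was not known whether a Schwartz magnetic field in $\R^3$ can be transparent.

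\medskip

{\bf 1.3.}
We show that for magnetic fields in $\R^3$ exponential decay can be read off from the SM. It holds exactly when the amplitude at one energy is analytic in the forward direction (Theorem~\ref{main}). Thus the assumption of \cite{ER,PSU} is needed for only one of the two fields (Theorem~\ref{uniq}), and transparent fields do not exist (Corollary~\ref{transp}). There is no smallness or symmetry condition. An electric potential may be added if its negative part is exponentially small.

Let us describe the mechanism. The first Born term of a magnetic field is odd under time reversal. It disappears when the amplitude is averaged over all scattering events with a given momentum transfer. What remains is, to leading order, a quadratic form in the field. This form is positive for frequencies outside a certain ellipsoid, in the spirit of Landau diamagnetism. Inside the ellipsoid the field is controlled by the first Born term itself. So the high frequencies, which are invisible at first order, cannot cancel at second order. The main difficulty is that the ellipsoid touches the sphere $|\xi|=2\lambda^{1/2}$, beyond which the first Born term gives no information. We cross this sphere by analytic continuation over a short distance.

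For radial, compactly supported electric potentials of constant sign near the edge of the support, positivity was used in \cite{RAI} to find the range from the phase shifts. The cut-off functions and integrations by parts used below are standard in analytic microlocal analysis \cite[\S8.4]{H}.

We do not prove uniqueness when neither field decays exponentially. We also do not treat dimension two, or fields which both oscillate and decay slowly.

The results are stated in Section~2. In Section~3 we suppose that they fail and choose suitable scales. Low frequencies of the field are estimated in Section~4 and high frequencies in Section~5. The proofs are completed in Section~6.

\section{Scattering matrix}

{\bf 2.1.}
Let $H=(i\nabla+A)^2+V$ and $H_0=-\Delta$ in $L_2(\R^3)$, where $\curl A=B$. We write $D=-i\nabla$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$. The number $r_0$ below is a sufficiently large absolute constant, which we do not compute.

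\begin{assumption}\label{ass}
The functions $B$ and $V$ are real and smooth, ${\rm div}\,B=0$, and $V(x)\ge-Ce^{-c|x|}$ for some $c>0$. Moreover, one of the following holds.

(I) For some $r>2$ and all $\alpha$, $|\partial^\alpha B|\le C_\alpha\la x\ra^{-r-|\alpha|}$ and $|\partial^\alpha V|\le C_\alpha\la x\ra^{1-r-|\alpha|}$.

(II) All derivatives of $B$ and $V$ are bounded, and $|B|+|V|^{1/2}\le C\la x\ra^{-r_0}$.
\end{assumption}

For $V=0$, class (I) is the smooth short-range class of \cite{Y}. Class (II) allows arbitrary oscillations. We use the short-range potential of \cite[\S5.1]{Y}, for which
\begin{equation}\label{gauge}
A(x)=-\int_1^\infty B(ux)\times x\,u\,du,\qquad|x|\ge1 .
\end{equation}
The SM $S(\lambda)$ is a unitary operator in $L_2(\S^2)$. It does not depend on the choice of a short-range potential \cite[\S3.3]{Y}.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold and let $\lambda>0$ be fixed.

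{\rm(a)} The kernel of $S(\lambda)-I$ is $C^\infty$ near the diagonal $\omega=\omega'$ if and only if $B$ and $V$ are Schwartz functions.

{\rm(b)} It is real analytic near the diagonal if and only if $|B(x)|+|V(x)|\le Ce^{-c|x|}$ for some $c>0$.
\end{theorem}

\begin{theorem}\label{uniq}
Let $B,V$ satisfy Assumption~\ref{ass}. Let $A_0,V_0$ be real potentials with $|A_0|+|\nabla A_0|+|V_0|\le Ce^{-c|x|}$. If, for one $\lambda>0$, the kernels of the two SM coincide near the diagonal, then $B=\curl A_0$ and $V=V_0$.
\end{theorem}

\begin{corollary}\label{transp}
Under Assumption~\ref{ass}, if $S(\lambda)=I$ for one $\lambda>0$, then $B=0$ and $V=0$.
\end{corollary}

By scaling we suppose from now on that $\lambda=1$.

\medskip

{\bf 2.2.}
For symbols, part (a) follows by the method of \cite{WY}.

\begin{proposition}\label{symb}
If {\rm(I)} holds and the kernel of $S-I$ is smooth near the diagonal, then $B$ and $V$ are Schwartz functions.
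\end{proposition}

\pf
Put $\delta=\min\{r-2,1\}$. By \cite[Theorem 3.2]{WY}, $S-I$ is a pseudodifferential operator whose symbol equals
\[
(2i)^{-1}\int_{\R}\bigl(V(y+u\omega)-2\omega\cdot A(y+u\omega)\bigr)du,\qquad y\perp\omega,
\]
up to a symbol of order $2-r-\delta$. Hence this integral has order $2-r-\delta$, and so have its even and odd parts in $\omega$.

Take a plane through $x$ with normal $\nu$, at distance at least $|x|/2$ from the origin. Let $f(p,\omega)$ be the Radon transform of $V$ in this plane, where $p$ is the signed distance from $x$. Then $|\partial_p^jf|\le C_j(|x|+|p|)^{2-r-\delta-j}$. The inversion formula
\[
V(x)=c\int_{\S^1}{\rm P.V.}\int p^{-1}\partial_pf\,dp\,d\omega
\]
gives $V(x)=O(|x|^{1-r-\delta})$. By the Stokes theorem, the Radon transform of $\nu\cdot B$ is $\pm\partial_p$ of the line integral of $A$. Using three planes we get $B(x)=O(|x|^{-r-\delta})$. Interpolation now gives (I) with $r+\delta/2$ in place of $r$, and we iterate.
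\epf

{\bf 2.3.}
From now on we suppose that (II) holds. By interpolation all derivatives of $B$ are $O(|x|^{-r_0/2})$, so that $A\in C^3$. Put $e_\omega(x)=e^{i\omega\cdot x}$ and
\[
W=H-H_0=W_1[A]+|A|^2+V,\qquad W_1[u]=-u\cdot D-D\cdot u .
\]
The operators $G=(H-1-i0)^{-1}$ and $G_0^\pm=(H_0-1\mp i0)^{-1}$ are bounded from $\la x\ra^{-1}L_2$ to $\la x\ra H^2$. The kernel of $S-I$ equals $-i\pi(2\pi)^{-3}t$, where
\begin{equation}\label{t}
t(\omega,\omega')=t_1(\omega,\omega')+(|A|^2+V)^\wedge(\omega-\omega')-(GWe_{\omega'},We_\omega),
\end{equation}
\[
t_1(\omega,\omega')=-(\omega+\omega')\cdot\hat A(\omega-\omega') .
\]
For these facts see, e.g., \cite[\S2]{PSU} and \cite[\S2]{W}.

Formula \eqref{t} shows that $t$ is smooth on $\S^2\times\S^2$ for Schwartz coefficients and analytic for exponentially decaying ones. This gives the ``if'' parts of Theorem~\ref{main}. For the converse we first pass from the diagonal to all angles, by a classical argument on positive Fourier coefficients.

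\begin{lemma}\label{forward}
Let $t$ be smooth (analytic) near the diagonal. Then $t$ differs from a spherical polynomial in $\omega$ of degree at most $R/2$ by $O(R^{-\infty})$ (by $O(e^{-cR})$), uniformly in $\omega,\omega'$.
\end{lemma}

\pf
Let $T=S-I$ and let $\Pi_l$ be the projection on spherical harmonics of degree $l$. By unitarity $-T-T^*=T^*T=TT^*$. Hence the Hilbert-Schmidt norms satisfy $\|T\Pi_l\|_2^2=\|\Pi_lT\|_2^2=:c_l$.

The average of the kernel of $-T-T^*$ over all pairs of directions forming the angle $\alpha$ is
\[
k(\alpha)=(4\pi)^{-1}\sum_l c_lP_l(\cos\alpha).
\]
The Legendre polynomial $P_l(\cos\alpha)$ has non-negative Fourier coefficients, and that of $e^{il\alpha}$ is at least $c(l+1)^{-1/2}$. So the Fourier coefficients $k_l$ of $k$ are non-negative, and $c_l\le C(l+1)^{1/2}k_l$. Monotone convergence, applied to symmetric differences at $0$, gives $\sum l^{2j}k_l=|k^{(2j)}(0)|$. Thus $c_l$ decays rapidly (exponentially). Finally, the kernel of $\Pi_lT\Pi_{l'}$ is bounded by $C(l+1)^{1/2}(l'+1)^{1/2}(c_lc_{l'})^{1/4}$.
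\epf

\section{Choice of scales}

{\bf 3.1.}
Let
\[
m(r)=\sup_{|x|\ge r}\bigl(|B(x)|+|V(x)|^{1/2}\bigr).
\]

\begin{lemma}\label{scales}
Suppose that one of the following holds:

{\rm(a)} $t$ is smooth near the diagonal, but $m(r)$ is not $O(r^{-\infty})$;

{\rm(b)} $t$ is analytic near the diagonal and $m(r)=O(r^{-\infty})$, but $m$ does not decay exponentially.

Then there is a sequence $R\to\infty$ with the following properties. Put
\[
\ve=m(R)=e^{-N},\qquad\tau=N/R,\qquad L=R\tau^{-0.1}.
\]
Then $\tau\to0$,
\begin{equation}\label{m}
m(\theta R)\le\ve^{\theta-o(1)}\ \text{ for each }\theta\in(0,1],\qquad m(L)\le\ve^{1.05},
\end{equation}
and the error in Lemma~\ref{forward} is $O(\ve^K)$ for every $K$.
\end{lemma}

\pf
Let $w=-\log m$. In case (a), choose $R$ so that $w(R)/\log R$ tends to the finite number $\liminf w(r)/\log r$. Since $L=R^{1.1+o(1)}$, all assertions follow.

In case (b) we have $\liminf w(r)/r=0$. Fix $r_1$ with $w(r_1)\ge1$. Call $R$ a record if $w(r)/r$ attains its minimum over $[r_1,R]$ at $R$. There are arbitrarily large records. Along them $\tau\to0$, the first bound \eqref{m} holds, and $e^{-cR}=\ve^{c/\tau}$.

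Suppose that $w(L)<1.05\,w(R)$ for all large records. Start from a large record $R_0$, and let $R_{j+1}$ minimize $w(r)/r$ on $[r_1,L_j]$. Then
\[
\tau_{j+1}\le1.05\,\tau_j^{1.1}\le\tau_j^{1.09},\qquad w(R_{j+1})\le1.05\,w(R_j).
\]
Since $\log R_j\ge\log(1/\tau_j)\ge c\,1.09^j$, we get $w(R_j)/\log R_j\to0$. This contradicts the decay of $m$.
\epf

We shall prove that such a sequence cannot exist. All asymptotic notation refers to it and is uniform in the other parameters. We write $X=O_*(\ve^\theta)$ if
\[
|X|\le\ve^{\theta-C_0/r_0-o(1)}
\]
with an absolute constant $C_0$. Since $N\ge(r_0-o(1))\log R$ and $\tau^{-1}\le R$, this notation absorbs fixed powers of $R$, $L$ and $\tau^{-1}$. A quantity is called {\it negligible} if it is $O(\ve^K)$ for all $K$.

By interpolation, $|\partial^\alpha B(x)|\le C_{\alpha,\delta}m(|x|)^{1-\delta}$ for all $\delta>0$. Therefore \eqref{gauge} and \eqref{m} give, for $|\alpha|\le2$,
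\begin{equation}\label{far}
\la x\ra^4\bigl(|\partial^\alpha A|+|B|+|V|^{1/2}\bigr)=
\begin{cases}O_*(\ve^\theta),&|x|\ge\theta R,\\ O_*(\ve^{1.05}),&|x|\ge L.\end{cases}
\end{equation}

Put
\[
J=\lceil N\rceil,\qquad h=\tau^{0.6},\qquad\sigma=\tau^{0.8}.
\]
Note that $J/\sigma=o(R)$, $\sigma=o(h)$ and $\sigma L=o(R)$.

\medskip

{\bf 3.2.}
We use the following form of the non-stationary phase estimate.

\begin{lemma}\label{phase}
Let $g$ be supported in an interval of length $O(1)$, and let $|g^{(j)}|\le R^C(CJ/\sigma)^j$ for $j\le J$. Let $\Phi$ be holomorphic near ${\rm supp}\,g+i[0,\sigma]$ and satisfy $|\Phi(\vartheta+i\eta)|\le R^Ce^{-cR\eta}$ on this set. Then $\int g\Phi\,d\vartheta$ is negligible.
\end{lemma}

\pf
Put
\[
I(\eta)=\sum_{j<J}\frac{(i\eta)^j}{j!}\int g^{(j)}(\vartheta)\Phi(\vartheta+i\eta)d\vartheta .
\]
Integration by parts gives
\[
I'(\eta)=-i\frac{(i\eta)^{J-1}}{(J-1)!}\int g^{(J)}(\vartheta)\Phi(\vartheta+i\eta)d\vartheta .
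\]
Hence $|I(0)|\le R^C\bigl(e^{CJ-cR\sigma}+(CJ/\sigma R)^J\bigr)$.
\epf

Fix $\chi_0\in C_0^\infty(\R^3)$, $0\le\chi_0\le1$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$, such that $|\partial^\alpha\chi_0|\le(CJ)^{|\alpha|}$ for $|\alpha|\le J+1$ \cite[Theorem 1.4.2]{H}.

Such bounds survive analytic substitutions. Let $Y(w)$ be holomorphic for $|w|\le\sigma$ and real for real $w$, with $|Y(w)-Y(0)|\le C$. Then
\begin{equation}\label{comp}
|(\chi_0\circ Y)^{(j)}(0)|\le(CJ/\sigma)^j,\qquad j\le J .
\end{equation}
To see this, replace $\chi_0$ by its Taylor polynomial of degree $J$ at $Y(0)$ and apply the Cauchy estimate on the circle $|w|=\sigma j/J$. The same holds for $J^{-1}\nabla\chi_0$.

We say that $f(\omega,\omega')$ is {\it of type} $\theta$ if it is a sum of two terms. The first extends holomorphically in $\omega$ to $\{\zeta\in{\mathbb C}^3:\zeta\cdot\zeta=1,\ |\Im\zeta|\le1\}$, with the bound $Ce^{\theta R|\Im\zeta|}$ uniformly in $\omega'$. The second has the same property with $\omega$ and $\omega'$ interchanged.

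A bounded spherical polynomial of degree at most $R/2$ is of type $1/2$, as one sees by restricting it to complexified great circles. So $t$ is of type $1/2$ up to a negligible term. Now split $|A|^2+V$, $We_\omega$ and $We_{\omega'}$ in \eqref{t} at $|x|=0.55R$. Every term containing an inner part is of type $0.55$. By \eqref{far} we obtain
\begin{equation}\label{born}
t_1=(\text{a function of type }0.55)+O_*(\ve^{1.1}).
\end{equation}

\section{Low frequencies of the field}

{\bf 4.1.}
The next lemma has a simple geometric meaning. If two lines through a point $y$, whose directions differ by $q$, stay far from the origin, then the field at $y$ has only a small component of frequency $q$.

\begin{lemma}\label{local}
Let $|q|<2$ and $\gamma=(1-|q|^2/4)^{1/2}\ge h/2$. Put
\[
M=(I-q\otimes q/4)^{1/2},\qquad\chi(\xi)=\chi_0\bigl(M^{-1}(\xi-q)/\sigma\bigr).
\]
If $|My|\ge0.57R$, then $(\chi(D)B)(y)=O_*(\ve^{1.1})$.
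\end{lemma}

\pf
We shall use the identity
\begin{equation}\label{M}
|M^{-1}u|^2=|u|^2+(q\cdot u)^2/(4\gamma^2).
\end{equation}
Let $z_0=My/|My|$. Let $\mu(\nu)$, $\nu\in\R^3$, be the multiple of $\chi_0((M^{-1}\nu-z_0)h/\sigma)$ with integral $1$. Then
\[
\hat B(\xi)=-\int(\nu\cdot\hat B(\xi))\nabla\mu(\nu)d\nu .
\]

Consider non-parallel $\nu,\xi$ in the support of $\mu(\nu)\chi(\xi)$. Since $|\xi-q|\le2\sigma$ and $|q\cdot(\xi-q)|\le4\sigma\gamma$, we have $\gamma_\xi:=(1-|\xi|^2/4)^{1/2}=\gamma(1+o(1))$. Put
\[
e=\frac{\nu\times\xi}{|\nu\times\xi|},\qquad\omega=\gamma_\xi e+\xi/2,\qquad\omega'=\gamma_\xi e-\xi/2 .
\]
Then $\nu\cdot\hat B(\xi)=-i|\nu\times\xi|\,t_1(\omega,\omega')/(2\gamma_\xi)$.

Write $\xi=\xi_1\hat\nu+\xi_2n$, where $\hat\nu=\nu/|\nu|$, $n\perp\nu$, $|n|=1$ and $\xi_2>0$. The points $\omega,\omega'$ lie on two circles of radius $\varrho=(1-\xi_2^2/4)^{1/2}\ge\gamma_\xi$ about the axis $n$. Let $\varphi,\varphi'$ be their azimuths. The vector $e$ bisects them, and $\xi_1=2\varrho\sin\psi$, $\gamma_\xi=\varrho\cos\psi$, where $\psi=(\varphi-\varphi')/2$. Therefore $d\nu\,d\xi=c|\nu|^2\xi_2\gamma_\xi\,d|\nu|\,dn\,d\xi_2\,d\varphi\,d\varphi'$, and
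\begin{equation}\label{repr}
(\chi(D)B)(y)=c\int|\nu|^3\xi_2^2\,\chi(\xi)\nabla\mu(\nu)\,e^{iy\cdot(\omega-\omega')}t_1(\omega,\omega')\,d|\nu|\,dn\,d\xi_2\,d\varphi\,d\varphi' .
\end{equation}

Insert \eqref{born}. Its remainder contributes $O_*(\ve^{1.1})$. For the term holomorphic in $\omega$, we fix all variables except $\varphi$ and apply Lemma~\ref{phase} in the arc length $\vartheta=\varrho\varphi$. Let us check its assumptions.

The unit tangent to the circle at $\omega$ is
\[
v=b^{-1}\Bigl(\nu-\frac{\xi\cdot\nu}{2\gamma_\xi}e\Bigr),\qquad b^2=\frac{|\nu|^2\varrho^2}{\gamma_\xi^2}=|\nu|^2+\frac{(\xi\cdot\nu)^2}{4\gamma_\xi^2}.
\]
Since $M^{-1}\nu=z_0+o(1)$, identity \eqref{M} gives $b=1+o(1)$. Since $e\perp\nu$ and $|q\cdot e|\le2\sigma$, it also gives $|M^{-1}e|=1+o(1)$ and $M^{-1}\nu\cdot M^{-1}e=o(1)$. Hence $y\cdot\nu=|My|(1+o(1))$ and $y\cdot e=o(|My|)$, so that $y\cdot v\ge0.56R$.

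For $0\le\eta\le\sigma$ we have $\Im\omega(\vartheta+i\eta)=\varrho\sinh(\eta/\varrho)\,v$. So the product of $e^{iy\cdot\omega}$ and of our term is bounded by $Ce^{-0.01R\eta}$.

It remains to estimate the derivatives of $\chi(\xi)\nabla\mu(\nu)$, which is supported inside $|\psi|<\pi/2$. When $\vartheta$ is increased by a complex $w$, $|w|\le\sigma$, the vectors $\xi$ and $\nu$ become
\[
\xi+\varrho\sin\frac w\varrho\,v+\Bigl(\cos\frac w\varrho-1\Bigr)\Bigl(\gamma_\xi e+\frac{\xi_1}2\hat\nu\Bigr)
\qquad\text{and}\qquad
\nu\cos\frac w{2\varrho}-|\nu|e\sin\frac w{2\varrho}.
\]
We have $|M^{-1}v|\le C$. As $1/|\nu|\le C\varrho/\gamma$, we also have $|M^{-1}(\gamma_\xi e+\xi_1\hat\nu/2)|\le C\varrho^2/\gamma$. Thus $M^{-1}\xi$ changes by $O(\sigma+\sigma^2/\gamma)=O(\sigma)$, and $M^{-1}\nu$ changes by $O(\sigma/h)$. The required bounds follow from \eqref{comp}.

So this term contributes a negligible amount to \eqref{repr}. The term holomorphic in $\omega'$ is treated in the same way, with $e$ replaced by $-e$ in the formula for $v$.
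\epf

{\bf 4.2.}
Let $a=\chi_1A$, where $0\le\chi_1\le1$ is a smooth cut-off with bounded derivatives. We take it equal to $1$ for $0.99R\le|x|\le L+1$ and supported in $0.98R\le|x|\le L+2$. Then $\|a\|_{C^2}=O_*(\ve^{0.98})$.

Fix a {\it unit} vector $\nu$ and use coordinates $x=(x_1,x')$ with $x_1=\nu\cdot x$. Introduce the ellipsoids
\[
{\mathcal E}_\pm=\{q:\tfrac32q_1^2+|q'|^2\le4\pm h^2\}.
\]
We call a function $\phi(x_1)$ {\it admissible} if it vanishes for $x_1\le0.99R$ and $|\phi^{(j)}|\le(C\tau^{0.9})^j$ for $0\le j\le J$.

\begin{proposition}\label{slab}
If $\phi$ is admissible and $q\in{\mathcal E}_+$, then $(\phi\curl a)^\wedge(q)=O_*(\ve^{1.05})$.
\end{proposition}

\pf
After multiplying $\phi$ by $\chi_0(x_1\nu/2L)$, we may suppose that it vanishes for $x_1\ge4L$. Let $B_L$ be the restriction of $B$ to $|x|\le L$, extended by zero. By \eqref{far}, $\phi\curl a-\phi B_L$ is $O_*(\ve^{1.05})$ in $L_1$.

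Let first $q\in{\mathcal E}_-$. Then $4\gamma^2\ge h^2+q_1^2/2$, so Lemma~\ref{local} applies, and $|M^{-1}\nu|^2\le3$ by \eqref{M}. Hence $\chi(q+k\nu)=1$ for $|k|\le\sigma/2$. Since $|\hat\phi(k)|\le CL(C\tau^{0.9}/|k|)^J$, the integral of $|\hat\phi|$ over $|k|\ge\sigma/2$ is negligible. Up to a negligible term we therefore have
\[
(\phi B_L)^\wedge(q)=\int\phi(y_1)e^{-iq\cdot y}(\chi(D)B_L)(y)dy .
\]

The convolution kernel of $\chi(D)$ is bounded by $C(CJ/\sigma|My|)^J$. So the region $|My|\ge2L$ gives a negligible contribution. The remaining region has volume $O(L^3/h)$, and there we may replace $B_L$ by $B$ with an error $O_*(\ve^{1.05})$. By the Schwarz inequality,
\[
(q\cdot y)^2\le(\tfrac32q_1^2+|q'|^2)(\tfrac23y_1^2+|y'|^2)\le4(|y|^2-y_1^2/3).
\]
Thus $|My|\ge y_1/\sqrt3\ge0.57R$ on the support of $\phi$. Lemma~\ref{local} gives the result for $q\in{\mathcal E}_-$.

Now let $q\in{\mathcal E}_+$ and $f(z)=(\phi\curl a)^\wedge(zq)$. This function is entire, and $|f(z)|\le Ce^{CL|\Im z|}$. Consider the disc with centre $z_*=1-h^2$ and radius $\tau^{1.15}$. In this disc $|f|\le\ve^{-o(1)}$, because $L\tau^{1.15}=o(N)$. On its radius $[z_*-\tau^{1.15},z_*]$ we have $zq\in{\mathcal E}_-$, so that $f=O_*(\ve^{1.05})$ there. Since $h^2=o(\tau^{1.15})$, the harmonic measure of this radius at the point $z=1$ of the slit disc tends to $1$. The two constants theorem yields $f(1)=O_*(\ve^{1.05})$.
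\epf

{\bf 4.3.}
To transfer this estimate to the potential we pass to an axial gauge. Put
\[
\Psi_0(x)=-\int_0^\infty a_1(x+u\nu)du,\qquad
a^0(x)=a-\nabla\Psi_0=-\int_0^\infty(\curl a)(x+u\nu)\times\nu\,du .
\]
For $x_1>0$ the integrands vanish when $u>L+2$. The functions $\phi(\cdot-u)$, $u\ge0$, are admissible together with $\phi$. So Proposition~\ref{slab} implies that
\begin{equation}\label{axial}
(\phi a^0)^\wedge(q)=O_*(\ve^{1.05}),\qquad q\in{\mathcal E}_+,
\end{equation}
for all admissible $\phi$.

Fix a real admissible $\phi_0$ equal to $1$ for $x_1\ge0.995R$. Then
\begin{equation}\label{split}
a=a_++\nabla\Psi+a_-,
\end{equation}
\[
a_+=\phi_0a^0,\qquad\Psi=\phi_0\Psi_0,\qquad a_-=(1-\phi_0)a-\phi_0'\Psi_0\nu .
\]
All three terms are supported in $|x|\le L+2$ and are $O_*(\ve^{0.98})$ in $C^1$. The first two vanish for $x_1\le0.99R$, and the last vanishes for $x_1\ge0.995R$.

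We next show that $a_+$ deflects very little of a wave with $\omega_1\approx0$ towards the origin, where the field is not small.

\begin{lemma}\label{centre}
Let $\omega\in\S^2$, $|\omega_1|\le\sigma$ and $f=W_1[a_++\nabla\Psi]e_\omega$. Then
\[
\|\la x\ra WG_0^\pm f\|=O_*(\ve^{1.05}).
\]
\end{lemma}

\pf
By \eqref{far}, the region $x_1\ge R/2$ contributes $O_*(\ve^{0.5+0.98})$. So it suffices to show that $G_0^\pm f$ and its gradient are $O_*(\ve^{1.05})$ uniformly for $x_1\le R/2$.

We have $W_1[\nabla\Psi]e_\omega=-i(H_0-1)(\Psi e_\omega)$. Thus $\nabla\Psi$ contributes $-i\Psi e_\omega$, which vanishes for $x_1\le R/2$. The Fourier transform in $x'$ shows that $a_+$ contributes
\[
-(2\pi)^{-2}\int_{\R^2}e^{i\zeta\cdot x}(\zeta+\omega)\cdot\hat a_+(\zeta-\omega)\frac{d\zeta'}{2\mu},
\]
where $\mu=(|\zeta'|^2-1\mp i0)^{1/2}$, $\Re\mu\ge0$ and $\zeta=(-i\mu,\zeta')$. We split the integral into three parts.

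If $|\zeta'|\le1$, then $\zeta\in\S^2$. We have
\[
|\zeta'-\omega'|^2\le(1+|\zeta'|)^2\le4-2\zeta_1^2,\qquad\tfrac32(\zeta_1-\omega_1)^2\le2\zeta_1^2+6\sigma^2,
\]
where $\omega'$ denotes here the part of $\omega$ orthogonal to $\nu$. Hence $\zeta-\omega\in{\mathcal E}_+$, and \eqref{axial} applies.

If $0<\mu\le\tau^{0.9}$, then $(0,\zeta')-\omega\in{\mathcal E}_+$. We apply \eqref{axial} to the admissible function $\phi_0(x_1)e^{-\mu(x_1-R/2)}$.

If $\mu\ge\tau^{0.9}$, the integrand contains the factor $e^{-0.49\mu R}$, and the integral is negligible.
\epf

\section{Positivity of the second Born term}

{\bf 5.1.}
We need a positive weight with small spectrum. Let
\[
F_0(z)=3\int_0^1(1-u)^2\cos(uz)du=6z^{-3}(z-\sin z).
\]
This function has spectrum in $[-1,1]$. It satisfies $0<F_0\le F_0(0)=1$ and $F_0(z)\asymp\la z\ra^{-2}$. Two integrations by parts give $|F_0^{(j)}|\le C^jF_0$ for all $j$. Put
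\[
F(x_1)=F_0\bigl(\sigma(x_1-R)/J\bigr)^J,\qquad\rho=F^2 .
\]
Then
\begin{equation}\label{F}
{\rm supp}\,\hat F\subset[-\sigma,\sigma],\qquad|F^{(j)}|\le(C\sigma)^jF\quad\text{for all }j.
\end{equation}
Moreover, $F$ is negligible for $|x_1-R|\ge0.001R$. We have $\hat\rho(-\xi)=e^{iR\xi}g(\xi)$, where $g$ is supported in $[-2\sigma,2\sigma]$. Since $|z|F_0(z)\le C$, we have $|g^{(j)}|\le(CJ/\sigma)^{j+1}$ for $j\le J$. So $g$ satisfies the assumptions of Lemma~\ref{phase}.

For a function $f(\omega,\omega')$ define
\[
\Lambda_\nu(f)=(2\pi)^{-1}\int_\R\hat\rho(-\xi)\,\bigl\la f(p+\xi\nu/2,\,p-\xi\nu/2)\bigr\ra_p\,d\xi,
\]
where $\la\cdot\ra_p$ is the mean over the circle $p\perp\nu$, $|p|^2=1-\xi^2/4$. Then
\[
\Lambda_\nu(t_1)=0,\qquad\Lambda_\nu\bigl(\hat U(\omega-\omega')\bigr)=\int\rho(\nu\cdot x)U(x)dx .
\]
The first identity is the point where the magnetic nature of the perturbation is used. For real, compactly supported $C^1$ vector fields $u,v$ put
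\[
Q_\nu^G(u,v)=\Lambda_\nu\Bigl((u\cdot v)^\wedge(\omega-\omega')-(GW_1[u]e_{\omega'},W_1[v]e_\omega)\Bigr).
\]
Let $Q_\nu$ be the same form with $G_0^+$ in place of $G$.

\begin{proposition}\label{upper}
We have
\[
\int_{\S^2}\Bigl(\Re Q^G_\nu(a,a)+\int\rho(\nu\cdot x)|V(x)|dx\Bigr)d\nu\le O_*(\ve^{2.03}).
\]
\end{proposition}

\pf
Put $\omega_\xi=(\xi(1-\xi^2/4)^{1/2},1-\xi^2/2,0)$, so that $|\omega_\xi-\omega_0|=|\xi|$. By rotation invariance,
\[
\int_{\S^2}\Lambda_\nu(f)d\nu=c\int_{SO(3)}\int_\R e^{iR\xi}g(\xi)f(U\omega_\xi,U\omega_0)\,d\xi\,dU .
\]
The two arguments of $f$ may be interchanged here. For complex $\xi=O(\sigma)$ we have $|\Im\omega_\xi|\le(1+o(1))|\Im\xi|$. By Lemma~\ref{phase}, the integral is negligible whenever $f$ is of type $0.99$. In particular it is negligible for $f=t$.

The function $We_\omega-W_1[a]e_\omega$ is the sum of a term supported in $|x|\le0.99R$ and, by \eqref{far}, of a term which is $O_*(\ve^{1.05})$ in $\la x\ra^{-1}L_2$. Hence
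\[
(GWe_{\omega'},We_\omega)=(GW_1[a]e_{\omega'},W_1[a]e_\omega)+(\text{type }0.99)+O_*(\ve^{1.05+0.98}).
\]
Apply $\int\Lambda_\nu\,d\nu$ to \eqref{t}. It remains to note that $|A|^2\ge|a|^2$ and that $\int\rho\,(|V|-V)dx$ is negligible, because $V\ge-Ce^{-c|x|}$.
\epf

\begin{lemma}\label{free}
The numbers $Q_\nu^G(a_-,a_-)$ and $Q_\nu(a_-,a_-)$ are negligible, and
\begin{equation}\label{red}
Q_\nu^G(a,a)=Q_\nu(a,a)+O_*(\ve^{2.03}).
\end{equation}
\end{lemma}

\pf
Let $|\Re\xi|\le2\sigma$ and $\eta=\Im\xi\in[0,\sigma]$. The continuations of $e_{\omega'}$ and $\overline{e_\omega}$ are $e^{-i\xi x_1/2\pm ip\cdot x}$, and $|\Im p|\le C\sigma\eta$. On the support of $a_-$ each of them is bounded by $\exp(\eta(0.995R/2+C\sigma L))$. Since $\sigma L=o(R)$, Lemma~\ref{phase} gives the first assertion.

By \eqref{split}, every other term of $Q^G_\nu(a,a)-Q_\nu(a,a)$ has $a_++\nabla\Psi$ in at least one argument. The resolvent identity gives
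\[
((G-G_0^+)f',f)=-(GWG_0^+f',f)=-(Gf',WG_0^-f).
\]
By Lemma~\ref{centre}, these terms are $O_*(\ve^{1.05+0.98})$.
\epf

{\bf 5.2.}
The form $Q_\nu$ can be computed explicitly. Write $G_0^+$ as the Fourier multiplier $(|\zeta|^2-1-i0)^{-1}$, and note that $(W_1[u]e_\omega)^\wedge(\zeta)=-(\zeta+\omega)\cdot\hat u(\zeta-\omega)$. Take as new variables
\[
K_1=\zeta-\omega'=(k_1,q'),\qquad K_2=\zeta-\omega=(k_2,q'),
\]
so that $\xi=k_1-k_2$. We find
\begin{equation}\label{Q}
Q_\nu(u,v)=(2\pi)^{-4}\int\hat\rho(k_2-k_1)\,{\mathcal M}\bigl(\hat u(K_1),\hat v(K_2)\bigr)\,dk_1dk_2dq',
\end{equation}
\[
{\mathcal M}(U_1,U_2)=U_1\cdot\bar U_2-\Bigl\la\frac{((2p+K_2)\cdot U_1)\,((2p+K_1)\cdot\bar U_2)}{K_1\cdot K_2+2p\cdot q'-i0}\Bigr\ra_p .
\]
Clearly ${\mathcal M}(K_1,U_2)={\mathcal M}(U_1,K_2)=0$. So $Q_\nu$ is gauge invariant, and $\nabla\Psi$ may be omitted from \eqref{split}.

Put $\kappa=|q'|$, $n=q'/\kappa$, $e=n\times\nu$ and
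\[
E=K_1\cdot K_2,\qquad Z=\kappa^2+k_1^2+k_2^2-4,\qquad\Theta^2=E^2-4|p|^2\kappa^2=k_1^2k_2^2+\kappa^2Z .
\]
The Fourier coefficients of $(E+2|p|\kappa\cos\varphi-i\delta)^{-1}$, $\delta>0$, are bounded by $|\Theta|^{-1}$. Hence $|{\mathcal M}|\le C(1+|\Theta|^{-1})$ on bounded sets. The two factors of $\Theta^2$ are
\[
E\pm2|p|\kappa=\tfrac14(k_1+k_2)^2+(\kappa\pm|p|)^2-1,
\]
and one of them has modulus at least $\kappa$. Therefore
\begin{equation}\label{locint}
{\mathcal M}\text{ is locally integrable in }(k_1,q'),\text{ uniformly in }|k_1-k_2|\le2\sigma .
\end{equation}
The same bound justifies the limit $-i0$ in \eqref{Q}.

Suppose that $E>2|p|\kappa$, and take $\Theta>0$. The means of $1$ and of $\sin^2\varphi$, divided by $E+2|p|\kappa\cos\varphi$, are $1/\Theta$ and $(E-\Theta)/(4|p|^2\kappa^2)$. This gives
\[
{\mathcal M}(e,e)=(\Theta-k_1k_2)/\kappa^2,\qquad{\mathcal M}(\nu,\nu)=1-k_1k_2/\Theta .
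\]
By symmetry in $\varphi$ there are no mixed terms between $e$ and the plane of $\nu,n$. Define $\alpha_u,\beta_u\in L_2$ by
\[
\hat\alpha_u(k,q')=e\cdot\hat u(k,q'),\qquad\hat\beta_u(k,q')=(kn-\kappa\nu)\cdot\hat u(k,q').
\]
Using gauge invariance we arrive at the key formula
\begin{equation}\label{key}
{\mathcal M}\bigl(\hat u(K_1),\hat v(K_2)\bigr)={\mathfrak m}_1\,\hat\alpha_u(K_1)\overline{\hat\alpha_v(K_2)}+{\mathfrak m}_2\,\hat\beta_u(K_1)\overline{\hat\beta_v(K_2)},
\end{equation}
\[
{\mathfrak m}_1=\frac Z{\Theta+k_1k_2},\qquad{\mathfrak m}_2=\frac Z{\Theta(\Theta+k_1k_2)}.
\]
For $k_1=k_2=k$, both coefficients are positive outside the ellipsoid $2k^2+\kappa^2\le4$. This ellipsoid lies inside ${\mathcal E}_+$.

\medskip

{\bf 5.3.}
We now combine \eqref{key} with \eqref{axial}. The norm of the Sobolev space $H^{-1}(\R^3)$ is denoted by $\|\cdot\|_{-1}$.

\begin{proposition}\label{lower}
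For every unit vector $\nu$,
\[
\Re Q_\nu(a,a)\ge ch\,\|F\,\nu\cdot\curl a_+\|_{-1}^2-O_*(\ve^{2.03}).
\]
\end{proposition}

\pf
Insert into \eqref{Q} the identity
\[
\hat\rho(k_2-k_1)=(2\pi)^{-1}\int\hat F(k-k_1)\overline{\hat F(k-k_2)}dk .
\]
Here $|k_j-k|\le\sigma$ by \eqref{F}. Write $Q_\nu=Q'+Q''$, where $Q'$ is the part of the integral in which $q=(k,q')$ lies in
\[
{\mathcal G}=\{q:\tfrac74k^2+\kappa^2\ge4+h^2/2\}.
\]

If $q\notin{\mathcal G}$, then $K_1,K_2\in{\mathcal E}_+$, since $\frac32k_j^2\le\frac74k^2+11\sigma^2$. By \eqref{axial} and \eqref{locint},
\begin{equation}\label{bad}
Q''(a_+,a_\pm)=O_*(\ve^{2.03}),\qquad Q''(a_-,a_+)=O_*(\ve^{2.03}).
\end{equation}
For the same reason, the Fourier transforms of $F\alpha_{a_+}$ and $F\beta_{a_+}$ are $O_*(\ve^{1.05})$ on the bounded set $\R^3\setminus{\mathcal G}$.

Let $q\in{\mathcal G}$ and $\ell^2=2k^2+\kappa^2-4$. Then $\ell^2\ge k^2/4+h^2/2$ and $1+\ell\asymp\la q\ra$. At $k_1=k_2=k$ we have $Z=\ell^2$ and
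\[
\Theta^2=k^4+\kappa^2\ell^2\asymp\ell^2\la q\ra^2 ;
\]
for $\kappa\le1$ one uses here that $k^2\ge12/7$. Thus at this point
\[
{\mathfrak m}_1\ge c\ell/\la q\ra\ge ch,\qquad{\mathfrak m}_2\ge c\la q\ra^{-2}.
\]

Consider the complex polydisc $|k_1-k|,|k_2-k|\le c_0\ell$. In it $Z$ and $k_1k_2$ vary by $O(c_0\ell^2)$, and $\Theta^2$ varies by $O(c_0\ell^2\la q\ra^2)$. For a small absolute constant $c_0$, the functions ${\mathfrak m}_1,{\mathfrak m}_2$ are therefore holomorphic there, with
\[
|{\mathfrak m}_1|\le C\ell,\qquad|{\mathfrak m}_2|\le C\la q\ra^{-2}.
\]
Since $\sigma=o(\ell)$, the points $(k_1,k_2)$ of our integral lie well inside this polydisc. At these points $E>0$ and $\Theta^2>0$, so that \eqref{key} holds.

Expand ${\mathfrak m}_1$ and ${\mathfrak m}_2$ in powers $(k-k_1)^i(k-k_2)^j$, and put $F_j=D^jF$. We get
\[
Q'(u,v)=(2\pi)^{-3}\sum_{i,j\ge0}\int_{\mathcal G}\Bigl({\mathfrak m}_{1,ij}\,\widehat{F_i\alpha_u}\,\overline{\widehat{F_j\alpha_v}}+{\mathfrak m}_{2,ij}\,\widehat{F_i\beta_u}\,\overline{\widehat{F_j\beta_v}}\Bigr)dq .
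\]
The Cauchy estimates give
\[
|{\mathfrak m}_{1,ij}|\le C(C/h)^{i+j-1}\quad(i+j\ge1),\qquad|{\mathfrak m}_{2,ij}|\le C\la q\ra^{-2}(C/h)^{i+j},
\]
and ${\mathfrak m}_{1,00}\le C$. By \eqref{F}, multiplication by $F_j/F$ has norm at most $(C\sigma)^j$ both in $L_2$ and in $H^{-1}$. So the series converges. For $u=v$, its terms with $i+j\ge1$ add up to at most
\[
C\sigma\|F\alpha_u\|^2+C(\sigma/h)\|F\beta_u\|_{-1}^2 .
\]
Take $u=v=a_+$. In the term $i=j=0$ we use the lower bounds on ${\mathfrak m}_1,{\mathfrak m}_2$ and then extend the integral from ${\mathcal G}$ to $\R^3$. This yields
\[
\Re Q'(a_+,a_+)\ge(ch-C\sigma)\|F\alpha_{a_+}\|^2+(c-C\sigma/h)\|F\beta_{a_+}\|_{-1}^2-O_*(\ve^{2.1}).
\]
Here $\sigma=o(h)$. Moreover $\|F\,\nu\cdot\curl a_+\|_{-1}\le\|F\alpha_{a_+}\|$, because $|\nu\cdot(\curl u)^\wedge|=\kappa|\hat\alpha_u|$ and $F$ depends only on $x_1$.

Finally, $e$, $n$ and $\kappa$ depend only on $q'$. So $\alpha_{a_-}$ and $\beta_{a_-}$ vanish for $x_1\ge0.995R$, and $F$ is negligible on their supports. The same series then shows that $Q'(a_-,a_\pm)$ and $Q'(a_+,a_-)$ are negligible. By Lemma~\ref{free}, so is $Q''(a_-,a_-)=Q_\nu(a_-,a_-)-Q'(a_-,a_-)$. Together with \eqref{bad}, this accounts for all terms of $Q_\nu(a,a)$.
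\epf

\section{There are no transparent magnetic fields in dimension three}

{\bf 6.1.}
We can now prove Theorem~\ref{main}. Its ``if'' parts were obtained in subsection~2.3. By Proposition~\ref{symb}, for the ``only if'' parts we may suppose that (II) holds. Assume that the sequence of Lemma~\ref{scales} exists. Propositions~\ref{upper} and \ref{lower} and relation \eqref{red} give
\begin{equation}\label{final}
\int_{\S^2}\Bigl(\|F\,\nu\cdot\curl a_+\|_{-1}^2+\int\rho(\nu\cdot x)|V(x)|dx\Bigr)d\nu=O_*(\ve^{2.03}).
\end{equation}

Since $m(R)=\ve$ and $m(L)<\ve$, there is a point $x_0$ with $R\le|x_0|\le L$ and
\[
|B(x_0)|+|V(x_0)|^{1/2}=\ve .
\]
The set of $\nu$ such that $|\nu\cdot x_0-R|\le1$ contains a cap of radius $1/L$. Let $\nu$ belong to this cap. On the unit ball centred at $x_0$ we have $F\ge1/2$ and $\curl a_+=B$.

Let $\psi(x)=\psi_0(x-x_0)$, where $\psi_0\in C_0^\infty$ is a fixed function supported in the unit ball, with $\psi_0(0)=1$. The integral of $\nu\otimes\nu$ over the cap is at least $cL^{-4}I$. Hence \eqref{final} implies that
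\[
\|\psi B\|_{-1}^2+\|\psi V\|_{L_1}=O_*(\ve^{2.03}).
\]
All derivatives of $B$ and $V$ are bounded, so interpolation gives $|B(x_0)|+|V(x_0)|^{1/2}=O_*(\ve^{1.015})$. In other words,
\[
\ve\le\ve^{1.015-C_0/r_0-o(1)}
\]
with an absolute constant $C_0$. This is impossible if $r_0>100\,C_0$, which fixes our choice of $r_0$.

Thus neither case of Lemma~\ref{scales} can occur. If $t$ is smooth near the diagonal, then $m(r)=O(r^{-\infty})$, and by interpolation $B$ and $V$ are Schwartz functions. If $t$ is analytic near the diagonal, then in addition $m$ decays exponentially.
\epf

{\bf 6.2.}
Let us prove Theorem~\ref{uniq}. By \eqref{t}, the kernel corresponding to $A_0,V_0$ is analytic on $\S^2\times\S^2$. So the kernel corresponding to $B,V$ is analytic near the diagonal, and by Theorem~\ref{main} the functions $B$ and $V$ decay exponentially. By interpolation and \eqref{gauge}, the same is true of $A$ and $\nabla A$.

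Both kernels are now analytic on the connected manifold $\S^2\times\S^2$, so the two SM coincide. Theorem~1.1 of \cite{PSU}, which extends \cite{ER}, states the following: if $A$, $\nabla A$ and $V$ are $O(e^{-c|x|})$ for two operators in dimension $d\ge3$, and their SM coincide at one positive energy, then their magnetic fields and electric potentials coincide. Hence $B=\curl A_0$ and $V=V_0$.
\epf

Corollary~\ref{transp} is the case $A_0=0$, $V_0=0$. Theorem~\ref{uniq} shows, in particular, that no Schwartz field arranged around a smooth solenoid can make it invisible, or make it look like another solenoid, even at a single energy, unless the total field is actually zero or equal to that of the other solenoid.

\end{document}
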